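\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{latexsym, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\aut}{\mbox{${\rm Aut}\;$}}
\newcommand{\eop}{\hfill$\Box$}

\title{Displaced subtrees and topological simplicity of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $G$ be a closed group of automorphisms of a tree, with no invariant proper subtree and no fixed end. M\"oller and Vonk proved that the elements of $G$ that fix some half-tree pointwise generate a subgroup whose closure is topologically simple. We give a short proof of their theorem directly from the definitions. It follows one property from $G$ down to its subnormal subgroups: every proper subtree can be moved off itself. Translations, minimal invariant subtrees and the classification of tree automorphisms are not needed.
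\end{abstract}

\section*{Introduction}

This note concerns the variant of Tits' simplicity theorem \cite{Tits1970} that was found by M\"oller and Vonk \cite[Theorem~6]{MollerVonk2012}. When the removal of an edge splits a tree $T$ into two infinite pieces, each piece is a {\em half-tree}. A group $G\leq\aut T$ has {\em property H} if each half-tree is fixed pointwise by some non-trivial element of $G$. For closed $G$, we write $G^{++}$ for the smallest closed subgroup containing all elements of $G$ that fix a half-tree pointwise. The theorem of M\"oller and Vonk is the following.

\medskip

{\bf Theorem~\ref{TSimple}}\ \
{\em Suppose that $T$ is a tree and that $G\leq\aut T$ is a closed subgroup with property H, no invariant proper subtree and no fixed end. Then $G^{++}$ is contained in every non-trivial closed subgroup $N$ of $G$ that it normalizes. Consequently $G^{++}$ is topologically simple.}

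\medskip

The original proof ends with a brief commutator argument, which uses the powers of a translation in $N$ whose axis passes through a given edge. Most of the work lies in obtaining this translation. It is constructed in \cite[Lemma~3(iii)]{MollerVonk2012} with the aid of \cite[Lemme~4.1]{Tits1970}, after two applications of Tits' lemma on normal subgroups \cite[Lemme~4.4]{Tits1970}. The usual proof of the latter, given in full in \cite[Section~2]{GGT2018}, needs the classification of tree automorphisms, a lemma on products of elliptic elements, the fixed point theorem for groups without translations and the uniqueness of the minimal invariant subtree.

A second proof is due to Garrido and Reid. They recover the theorem from a stronger result on abstract simplicity \cite[Corollary~1.8]{GarridoReid}, which they deduce from a lemma on trees and their general theorem on compression families of subgroups \cite[Lemma~2.14 and Theorem~1.6]{GarridoReid}. Related criteria were given earlier by Le Boudec \cite[Section~4]{LeBoudec2016}, \cite[Proposition~4.6]{LeBoudec2021}.

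The proof below quotes no results. Say that a group has {\em property D} if it can move every proper subtree off itself. We show that $G$ has property D (Lemma~\ref{LDisplace}) and that the property passes to $G^{++}$ and then to $N$ (Lemma~\ref{LNormal}). Given an element $g\in G$ that fixes a half-tree pointwise, property D then supplies a commutator in $N$ that agrees with $g$ on any prescribed finite set.

The individual ideas have precedents. For half-trees, Lemma~\ref{LDisplace} is essentially the one-dimensional case of the Flipping Lemma of Caprace and Sageev \cite{CapraceSageev2011}, and property D is a combinatorial form of extreme proximality on the boundary, see \cite{GalGismatullin2017}. We prove that lemma by adapting the classical way of finding a fixed end, as in \cite[Corollary~2.5]{GGT2018} and \cite[Lemma~4(iii)]{MollerVonk2012}. The conjugation in Lemma~\ref{LNormal} is a standard device from the simplicity proofs of Higman \cite{Higman1954} and Epstein \cite{Epstein1970}, and is also used in \cite{GalGismatullin2017} and \cite{GarridoReid}. Approximation by commutators is taken from \cite{MollerVonk2012}. What this note adds is the observation that property D alone carries the whole proof, so that neither the structure theory of actions on trees nor a general simplicity criterion is required.

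\section{Background and terminology}

\subsection{Trees}

Throughout, $T$ is an arbitrary tree; it need not be locally finite or countable. A {\em subtree} is a non-empty connected set of vertices. A non-empty intersection of subtrees is a subtree, and the subtree {\em spanned} by a non-empty set of vertices is the union of the paths between its members. The two {\em sides} of an edge are the components left when it is deleted. If $x$ is a vertex and $B$ is a component of $T\setminus x$, then $B$ and $T\setminus B$ are the sides of an edge at $x$, so both are subtrees.

A {\em ray} is a one-way infinite path, or equivalently a one-way infinite walk that never backtracks. Two rays belong to the same {\em end} if they have a common tail.

\subsection{The permutation topology}

The group $\aut T$ carries the topology of pointwise convergence on vertices. Thus $g$ lies in the closure of a set $X\subseteq \aut T$ precisely when, for each finite set $F$ of vertices, some element of $X$ agrees with $g$ on $F$. A topological group is {\em topologically simple} if it has no closed normal subgroups besides itself and $\{1\}$.

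\section{Groups acting on trees}

\subsection{Property D}

\begin{defi}
An automorphism $g$ of $T$ {\em displaces} a subtree $S$ if $g(S)\cap S=\emptyset$. A subgroup of $\aut T$ has {\em property D} if every proper subtree is displaced by one of its elements.
\end{defi}

\begin{lemm}\label{LDisplace}{\rm (Cf.~\cite[Flipping Lemma]{CapraceSageev2011})}
A group $G\leq\aut T$ with no invariant proper subtree and no fixed end has property D.
\end{lemm}

{\em Proof.} Suppose that no element of $G$ displaces the proper subtree $S$. Then any two of the images $g(S)$, $g\in G$, meet. The intersection of all of them is empty, as otherwise it would be an invariant proper subtree. So every vertex $x$ is avoided by some image, and all the images avoiding $x$ lie in the same component $C_x$ of $T\setminus x$. Let $p(x)$ be the neighbour of $x$ in $C_x$. The map $p$ commutes with the action of $G$.

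For adjacent vertices $x$ and $y$, exactly one of the equations $p(x)=y$ and $p(y)=x$ holds. Indeed, if both or neither held, then $C_x$ and $C_y$ would lie on opposite sides of the edge $\{x,y\}$, although each contains an image of $S$. Hence the walk $x,p(x),p^2(x),\ldots$ is a ray for every $x$, and of two such rays starting at adjacent vertices, one is a tail of the other. These rays therefore all belong to one end. Since $G$ permutes them it fixes that end, a contradiction. \eop

\begin{lemm}\label{LNormal}{\rm (Cf.~\cite[Lemme~4.4]{Tits1970})}
Suppose that $T$ has a vertex of degree at least $3$. If $K\leq \aut T$ has property D, then so does every non-trivial group $N\leq\aut T$ normalized by $K$.
\end{lemm}

{\em Proof.} Let $1\neq h\in N$. The vertices of degree at least 3 span a $K$-invariant subtree, which by property D is all of $T$. So $h$ moves some vertex $x$ of degree at least 3. Choose a component $B$ of $T\setminus x$ containing neither $h(x)$ nor $h^{-1}(x)$. The subtree $h(B\cup\{x\})$ avoids $x$ and contains $h(x)$, so it lies in a component of $T\setminus x$ other than $B$. Thus $h$ displaces $B$.

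Now let $S$ be any proper subtree. It has two disjoint images under $K$. One of them avoids $x$, and so lies in $B$ or in $T\setminus B$. In the second case it is carried into $B$ by any element of $K$ that displaces the proper subtree $T\setminus B$. In either case $k(S)\subseteq B$ for some $k\in K$, and then $k^{-1}hk\in N$ displaces $S$. \eop

\bigskip

{\em Remark.} The condition on degrees is needed. The automorphism group of a two-way infinite path has property D, but its subgroup of translations does not.

\subsection{Topological simplicity}

\begin{theo}\label{TSimple}{\rm (\cite[Theorem~6]{MollerVonk2012})}
Suppose that $T$ is a tree and that $G\leq\aut T$ is a closed subgroup with property H, no invariant proper subtree and no fixed end. Then $G^{++}$ is contained in every non-trivial closed subgroup $N$ of $G$ that it normalizes. Consequently $G^{++}$ is topologically simple.
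\end{theo}

{\em Proof.} We may assume that $G^{++}\neq\{1\}$. Then some non-trivial automorphism fixes two adjacent vertices, so $T$ has a vertex of degree at least 3. By Lemma~\ref{LDisplace} the group $G$ has property D. By Lemma~\ref{LNormal} so does its normal subgroup $G^{++}$, and by Lemma~\ref{LNormal} again so does $N$.

Let $g\in G$ fix a half-tree $A$ pointwise, and let $F$ be a finite set of vertices. The subtree $S$ spanned by $F\cup(T\setminus A)$ contains only finitely many vertices of $A$. It is therefore proper, and some $h\in N$ displaces it. Then $h^{-1}(S)\subseteq T\setminus S\subseteq A$, so $hg^{-1}h^{-1}$ fixes $S$ pointwise. Hence the element
$$g\,(hg^{-1}h^{-1})=(ghg^{-1})\,h^{-1}$$
agrees with $g$ on $F$, and it lies in $N$ because $g\in G^{++}$ normalizes $N$. As $F$ was arbitrary and $N$ is closed, $g\in N$. This holds for all such $g$, so $G^{++}\leq N$. The last assertion is the case where $N$ is a closed normal subgroup of $G^{++}$. \eop

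\bigskip

Since no powers of $h$ are taken, the same argument shows that two conjugates always suffice for the approximation.

\begin{coro}
Let $G\leq\aut T$ be a group, not necessarily closed, with no invariant proper subtree and no fixed end. Let $X$ be the set of elements of $G$ that fix a half-tree pointwise, and let $C$ be the set of $\langle X\rangle$-conjugates of any one non-trivial automorphism of $T$. Then $X$ lies in the closure of $\{ab^{-1}\mid a,b\in C\}$.
\end{coro}

{\em Proof.} We may assume that $K=\langle X\rangle$ is non-trivial. As above, $T$ has a vertex of degree at least 3 and the normal subgroup $K$ of $G$ has property D. The proof of Lemma~\ref{LNormal} shows that every proper subtree is displaced by an element of $C$. In the second paragraph of the proof of Theorem~\ref{TSimple} we may thus take $h\in C$, and then $ghg^{-1}\in C$ as well. \eop

\end{document}
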